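\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\title{Nonexistence of minimizers and symmetry of the domain for nonconvex scalar variational problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The subject of this paper is the functional
\[
 E(u):=\int_\Omega W(\nabla u)+\lambda G(u)\,dx
\]
with nonconvex $W$, for scalar functions $u$ with zero boundary values. The existence theorems valid on arbitrary domains require the convex envelope of $W$ to be locally affine wherever it lies below $W$. We prove that this condition is necessary: if it fails and $G'(0)\neq0$, the infimum is not attained for some convex domain and some $\lambda>0$. Only continuity and $p$--growth of $W$ are assumed. For nondegenerate radially symmetric $W$ violating the condition and strictly decreasing $G$, we also determine the exceptional domains. Among domains without holes, only balls admit minimizers for large $\lambda$. Thus the existence theorems of A.~Cellina and S.~Perrotta and of S.~Kr\"omer characterize balls.
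\end{abstract}

\section{Introduction}

We ask when the energy
\begin{equation}\label{E}\tag{$E$}
 E(u):=\int_\Omega\left[W(\nabla u)+\lambda G(u)\right]dx
\end{equation}
attains its infimum among real valued functions vanishing on the boundary of a bounded domain $\Omega\subset\RR^N$, $N\geq2$. Here $W$ is continuous, coercive and nonconvex, $G$ is smooth, and $\lambda>0$ measures the size of the load. One may think of $G(\mu)=-\mu$ together with a potential having finitely many wells, or with a radially symmetric density such as $W(\xi)=\min\{\abs{\xi}^2,\frac12\abs{\xi}^2+1\}$, which describes a mixture of two materials.

A well developed existence theory is available on general domains; see \cite{CCG04,Za05} and the references there. It rests on the following hypothesis on the convex envelope $W^{**}$:
\begin{equation}\label{A}\tag{$A$}
 W^{**}\text{ is affine on each component of }\DD:=\{W^{**}<W\}.
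\end{equation}
If \eqref{A} holds and $G$ is strictly monotone, then $E$ has a minimizer. Kr\"omer \cite{Kr08} points out how restrictive this is: both kinds of examples mentioned above violate \eqref{A}. Extending a theorem of Cellina and Perrotta \cite{CP94}, he shows that \eqref{A} is superfluous if $W$ is radially symmetric, $G$ is decreasing and of class $C^2$, and $\Omega$ is a ball. Two questions arise. Is there any nonconvex $W$ for which the general theory survives without \eqref{A}? And on which domains other than balls does the radially symmetric theory survive?

For $G=0$, Cellina \cite{Ce93} and Friesecke \cite{Fr94} proved that \eqref{A} is necessary for attainment with all affine boundary values. Their argument uses that the relaxed problem then has an explicit affine solution. With zero boundary values and a lower order term, no explicit solution is at hand, and a monotone $G$ tends to favor existence. To our knowledge, nonexistence has been obtained in this setting only for particular integrands or domains, as in \cite{CC98} and in the papers on optimal design quoted below. Our first main result, Theorem~\ref{thmA}, answers the first question in the negative. Let $W$ be any continuous function of $p$--growth, and let $G$ be strictly monotone and of class $C^2$, with $G'(0)\neq0$ and slower growth than $W$. \emph{Then $E$ has a minimizer for every $\lambda$ and every bounded convex domain if and only if \eqref{A} holds.} For $G(\mu)=-\mu$ it is enough to consider $\lambda=1$.

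The proof starts from an exact solution of the relaxed problem on an unbounded parabolic region, whose gradient runs along a line through $\DD$. We truncate this region and show that the solutions on the truncated domains converge to the exact one. This alone would prove nothing, since their gradients could oscillate and avoid $\DD$. However, the truncation can be arranged so that $N-1$ partial derivatives obey one--sided bounds which are saturated in the limit, and this prevents oscillations. The bounds come from a variant of the classical translation argument of Haar and Rad\'o.

The second question has been studied for one family of densities in optimal design. Up to a Lagrange multiplier, the problem of arranging two materials so as to maximize the energy corresponds to $W(\xi)=\min\{\abs{\xi}^p,\delta\abs{\xi}^p+\beta\}$ with linear $G$. On smooth simply connected domains with connected boundary, it is solvable only for balls. This goes back to Murat and Tartar \cite{MT85} for $p=2$ and was proved without regularity assumptions on the interface by Casado-D\'iaz \cite{CD15}, and for general $p$ by Casado-D\'iaz, Conca and V\'asquez-Varas \cite{CCV21}. Related eigenvalue problems are treated in \cite{CD17,MNP22}. In \cite{CD15,CCV21}, Sobolev regularity of the flux is used to show that it equals the flux of a homogeneous $p$--Laplace problem, to which Serrin's theorem \cite{Se71} is applied. That reduction depends on the two phases being multiples of one power.

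Our second main result, Theorem~\ref{thmB}, covers all radially symmetric $W$ subject to a generic nondegeneracy condition, with any finite number of phases, together with nonlinear $G$ and rough domains with connected complement. \emph{Unless $\Omega$ is a ball, the gradient of a minimizer never crosses a nonconvex region outside the outermost well of $W$. If such a region exists, there is no minimizer once $\lambda$ exceeds an explicit constant.} From \cite{CD15,CCV21} we take the idea of deriving a curl--free field from the regularity of the flux. In our case this field solves an equation which is neither smooth nor uniformly elliptic, and infinitely many interfaces cannot be excluded in advance. We show that the interfaces are $C^1$ level surfaces of $u$, and then that they are spheres, by adapting Brock's approach to overdetermined problems \cite{Br00,Br16} to integrands which are not strictly convex. Unique continuation carries the symmetry to $\partial\Omega$. Our nondegeneracy condition excludes corners of $W^{**}$, and also the singular powers $p<2$ admitted in \cite{CCV21}. For such densities we only obtain Theorem~\ref{thmA}.

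Section~\ref{secPre} lists the assumptions and some known facts. Section~\ref{secConv} deals with the relaxed problem on the truncated domains, and Theorem~\ref{thmA} follows in Section~\ref{secNon}. Phase boundaries for radially symmetric $W$ are analyzed in Section~\ref{secPhase}, which leads to Theorem~\ref{thmB} in Section~\ref{secBall}.

\section{Preliminaries}\label{secPre}

We write $x=(x',x_N)$ for points of $\RR^N$, $B_r(x)$ for open balls, and $\abs{D}$ and $P(D)$ for the measure and the perimeter of a set $D$. Positive constants $c$, $C$ may change from line to line. We abbreviate $\Phi:=W^{**}$, and denote its conjugate by $\Phi^*$ and its subdifferential by $\partial\Phi$. The relaxed functional $E^{**}$ is obtained from $E$ by substituting $\Phi$ for $W$. Minimizers are global minimizers in $W_0^{1,p}(\Omega)$, and $p':=p/(p-1)$.

Assumptions on $W$:
\begin{alignat}{2}
 &\text{(Regularity)}&\quad& W:\RR^N\to\RR\text{ is continuous},\label{W0}\tag{$W_0$}\\
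 &\text{(Growth)}&& \nu_1\abs{\xi}^p-C\leq W(\xi)\leq\nu_2\abs{\xi}^p+C,\label{W1}\tag{$W_1$}
\end{alignat}
where $p>1$ and $\nu_1,\nu_2>0$. Then $\DD$ is open, $\Phi$ also satisfies \eqref{W1}, and for $\sigma\in\partial\Phi(\xi)$ we have
\begin{equation}\label{subgr}
 \abs{\sigma}\leq C(1+\abs{\xi}^{p-1}),\qquad \sigma\cdot\xi\geq\nu_1\abs{\xi}^p-C,\qquad \Phi^*(\sigma)\geq c\,\Phi(\xi)-C.
\end{equation}
The last inequality holds because the second one gives $\abs{\sigma}^{p'}\geq c\abs{\xi}^p-C$, while $\Phi^*(\sigma)\geq c\abs{\sigma}^{p'}-C$.

In Sections~\ref{secPhase} and \ref{secBall} only, we also require
\begin{equation}\label{W2}\tag{$W_2$}
 \text{(Symmetry)}\quad W(\xi)=\tilde W(\abs{\xi})\text{ for an even function }\tilde W.
\end{equation}
In this case $\Phi(\xi)=\phi(\abs{\xi})$ with $\phi:=\tilde W^{**}$. Let $M\geq0$ be the largest minimizer of $\tilde W$. The components of $\{t>M\mid\phi(t)<\tilde W(t)\}$ are called \emph{gaps}. On a gap, $\phi$ is affine with positive slope, so \eqref{A} holds if and only if there is no gap. The last assumption on $W$ is
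\begin{equation}\label{W3}\tag{$W_3$}
 \text{(Nondegeneracy)}\quad
 \begin{array}{l}
 \phi\in C^{1,1}_{\loc}(\RR),\text{ and there are finitely many gaps},\\
 \tilde W\in C^3\text{ and }\tilde W''>0\text{ near each }t>M\text{ with }\tilde W(t)=\phi(t),\\
 \tilde W''(t)\geq c\,t^{p-2}\text{ for large }t.
 \end{array}
\end{equation}

\begin{rem}
The first two lines of \eqref{W3} follow from the third if $\tilde W\in C^3(\RR)$ and $\tilde W''$ has only simple zeros. Indeed, $\tilde W''$ then has finitely many zeros, every gap contains one, and $\tilde W''(t)=0$ would force $\tilde W'''(t)=0$ at a point where $\tilde W(t)=\phi(t)$. The two--phase densities of the introduction satisfy \eqref{W3} for $p\geq2$. The case $M>0$, in which $\Phi$ is constant on a ball, is allowed.
\end{rem}

Assumptions on $G$:
\begin{alignat}{2}
 &\text{(Regularity)}&\quad& G\in C^2(\RR),\label{G0}\tag{$G_0$}\\
 &\text{(Growth)}&& \abs{G(\mu)}\leq C(1+\abs{\mu}^q)\text{ for some }q\in[1,p),\label{G1}\tag{$G_1$}\\
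 &\text{(Shape)}&& G\text{ is strictly decreasing on }[0,\infty),\ \ G(\mu)\leq G(-\mu)\text{ for }\mu>0.\label{G2}\tag{$G_2$}
\end{alignat}

Assumptions on the bounded domain $\Omega$:
\begin{alignat}{2}
 &\text{(Thickness)}&\quad& \abs{B_r(x)\setminus\Omega}\geq cr^N\text{ for }x\in\partial\Omega,\ 0<r<1,\label{O0}\tag{$\Omega_0$}\\
 &\text{(No holes)}&& \RR^N\setminus\Omega\text{ is connected}.\label{O1}\tag{$\Omega_1$}
\end{alignat}
Lipschitz domains, and in particular convex domains, satisfy \eqref{O0}. Conditions \eqref{G2} and \eqref{O1} play no role in Sections~\ref{secConv} and \ref{secNon}.

\begin{defn}
Let $V$ be bounded and open, and let $g\in C(\overline V)$. A function $v\in W^{1,p}(V)\cap C(\overline V)$ is a \emph{solution with load $g$} if there is a field $\sigma\in L^{p'}(V)^N$, called a \emph{flux}, such that $\sigma\in\partial\Phi(\nabla v)$ a.e.\ and $-\dv\sigma=g$ in $V$.
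\end{defn}

The following facts are known.

\begin{prop}\label{propknown}
Assume \eqref{W0}, \eqref{W1}, \eqref{G0}, \eqref{G1} and \eqref{O0}. Then $E^{**}$ has a minimizer. The minimizers of $E$ are exactly those minimizers of $E^{**}$ whose gradient lies outside $\DD$ a.e. Every minimizer $u$ of $E^{**}$ has the following properties.
\begin{enumerate}
\item[(i)] $u$ is a solution with load $-\lambda G'(u)$ and vanishes on $\partial\Omega$. Its maximum norm is bounded in terms of $\Omega$, \eqref{W1} and the constants in \eqref{G1} for $\lambda G$.
\item[(ii)] If $G$ is strictly decreasing on $[\min u,\infty)$, then for a.e.\ $x$ there is no neighborhood of $\nabla u(x)$ on which $\Phi$ is affine.
\item[(iii)] If \eqref{W2} and \eqref{W3} hold, then $u$ is locally Lipschitz continuous.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertions follow from the direct method and the relaxation theorem, which gives $\inf E=\min E^{**}$; see \cite{ET76} or \cite[Proposition 4.1]{Kr08}.

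Boundedness and continuity up to the boundary are provided by De Giorgi's theory \cite[Chapter 7]{Gi03}. Differentiating the energy along segments issuing from $u$, we see that $u$ minimizes the convex functional $v\mapsto\int_\Omega[\Phi(\nabla v)+\lambda G'(u)v]\,dx$. Duality \cite{ET76} yields a flux, which proves (i).

By \cite{CCG07}, minimizers of such a functional are locally Lipschitz if $\Phi$ is convex, of $p$--growth and $p$--uniformly convex outside a ball. Under \eqref{W3} we have $D^2\Phi(\xi)\geq c\abs{\xi}^{p-2}$ for large $\abs{\xi}$, whence (iii).

For (ii) we recall the usual argument, cf.~\cite{CCG04,Za05}. The local boundedness estimate \cite[Chapter 7]{Gi03} gives
\[
 \sup_{B_r(x_0)}\abs{u-u(x_0)}\leq C\Big(r^{-N}\int_{B_{2r}(x_0)}\abs{u-u(x_0)}^p dx\Big)^{1/p}+Cr,
\]
which is $O(r)$ for a.e.\ $x_0$. By Stepanov's theorem, $u$ is differentiable a.e. Suppose that $u$ is differentiable at $x_0$ and that $\Phi$ equals an affine function $\ell$ on $B_{3\delta}(\nabla u(x_0))$. For small $r$, the function
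\[
 v(x):=u(x_0)+\nabla u(x_0)\cdot(x-x_0)+\delta(r-2\abs{x-x_0})
\]
lies below $u$ on $\partial B_r(x_0)$. On the nonempty set $V:=B_r(x_0)\cap\{v>u\}$ we have $\int_V\Phi(\nabla v)=\int_V\ell(\nabla v)=\int_V\ell(\nabla u)\leq\int_V\Phi(\nabla u)$ and $G(v)<G(u)$. This contradicts minimality.
\end{proof}

\section{Properties of solutions in the convex case}\label{secConv}

In this section $\Phi$ can be any convex function satisfying \eqref{W1}. In the absence of strict convexity, we compare solutions by means of their loads.

\begin{lem}\label{lemmax}
Let $v_1,v_2$ be solutions in $V$ with loads $g_1,g_2$. If $v_1-v_2$ does not attain its maximum over $\overline V$ on $\partial V$, then $g_1\geq g_2$ at one of its maximum points.
\end{lem}

\begin{proof}
Let $m$ be the maximum. If the claim fails, then for small $\delta>0$ the function $\varphi:=(v_1-v_2-m+\delta)_+$ has compact support in $V\cap\{g_1<g_2\}$. Monotonicity of $\partial\Phi$ gives the contradiction $0\leq\int(\sigma_1-\sigma_2)\cdot\nabla\varphi=\int(g_1-g_2)\varphi<0$.
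\end{proof}

Loads can be adjusted by dilation: if $v$ has load $g$, then $rv(\cdot/r)$ has load $g(\cdot/r)/r$.

We next introduce exact solutions. For $\beta\in\RR^{N-1}$ with $\abs{\beta}\leq N$, let
\[
 \psi_\beta(\tau):=\Phi(\beta,\tau),\qquad v_\beta(x):=\beta\cdot x'-\psi_\beta^*(-x_N).
\]
The function $v_\beta$ is concave, and $-x_N\in\partial\psi_\beta(\partial_Nv_\beta)$ a.e. Since $\partial\psi_\beta(\tau)$ is the projection of $\partial\Phi(\beta,\tau)$ to the last coordinate, there is a measurable selection $\sigma_\beta=\sigma_\beta(x_N)\in\partial\Phi(\nabla v_\beta)$ with last component $-x_N$. Thus $v_\beta$ is a solution with load $1$ on every bounded open set. By \eqref{W1} and \eqref{subgr},
\begin{equation}\label{vgrowth}
\begin{gathered}
 c\abs{y}^{p'}-C\leq\psi_\beta^*(y)\leq C\abs{y}^{p'}+C,\\
 \abs{\nabla v_\beta}\leq C(1+\abs{x_N}^{p'-1}),\qquad \abs{\sigma_\beta}\leq C(1+\abs{x_N}).
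\end{gathered}
\end{equation}
Let $e_1,\dots,e_{N-1}$ be the standard basis of $\RR^{N-1}$ and $\one:=(1,\dots,1)\in\RR^{N-1}$. For large $L$ we set
\[
 \bar v_L:=\min\{v_\one,\,L+v_{-e_1},\dots,L+v_{-e_{N-1}}\},\quad
 \Omega_L:=\{\bar v_L>0\},\quad \Omega_\infty:=\{v_\one>0\}.
\]
These sets are open and convex. On $\Omega_L$ we have $x_i<L+C$ for $i<N$ and $\one\cdot x'>c\abs{x_N}^{p'}-C$. Consequently,
\begin{equation}\label{size}
 \abs{x}\leq CL,\qquad \abs{x_N}\leq CL^{1/p'},\qquad v_\one\leq CL\qquad\text{on }\Omega_L.
\end{equation}
On $\overline{\Omega}_\infty$, \eqref{vgrowth} implies $L+v_{-e_i}\geq L-C(1+\abs{x})$. Hence $\Omega_L$ and $\Omega_\infty$ coincide inside $B_{c_0L}(0)$, for some $c_0>0$ and all large $L$.

\begin{thm}\label{thmconv}
For each $L$ in a sequence tending to infinity, let $u_L$ be a solution in $\Omega_L$ with load $f_L(u_L)$ which vanishes on $\partial\Omega_L$. Suppose that, on the range of $u_L$,
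\begin{equation}\label{fL}
 1-L^{-3}\leq f_L\leq1\quad\text{and}\quad\operatorname{Lip}f_L\leq L^{-3}.
\end{equation}
Then there is a subsequence such that, for a.e.\ $x\in\Omega_\infty$, the vectors $\nabla u_L(x)$ are bounded and all their accumulation points have the form
\[
 (\one,\tau)\quad\text{with}\quad -x_N\in\partial\psi_\one(\tau).
\]
\end{thm}

\begin{proof}
All constants are independent of $L$, which is taken large. We extend $u_L$ by zero and denote its flux by $\sigma_L$.

\textbf{(i) An upper barrier.} Let $b:=\max\{\bar v_L,0\}$. Lemma~\ref{lemmax}, applied to $0$ and $u_L$, shows that $u_L\geq0$. Let $v$ be one of the $N$ functions defining $\bar v_L$. For $r<1$, the function $rv(\cdot/r)$ has load $1/r>f_L$, so $u_L-rv(\cdot/r)$ attains its maximum over $\overline\Omega_L$ on the boundary. As $v\geq0$ there, the limit $r\to1$ yields
\begin{equation}\label{upper}
 0\leq u_L\leq b.
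\end{equation}

\textbf{(ii) Gradient bounds.} We claim that a.e.
\begin{equation}\label{gradb}
 \abs{\nabla u_L}\leq CL^{1/p}\quad\text{and}\quad \partial_iu_L\leq1+C/L\quad\text{for }i<N.
\end{equation}
Write $u=u_L$, $f=f_L$ and $\eps=L^{-3}$. By \eqref{vgrowth} and \eqref{size}, $b$ is Lipschitz with a constant $\Lambda\in[1,CL^{1/p}]$, and $\partial_ib\leq1$ for $i<N$. Let $e$ be a unit vector and $S\in[1,\Lambda]$ a number such that $\partial_eb\leq S$. For $\rho>0$ put
\[
 t:=6\eps S\rho,\qquad y=y(x):=\frac{x+\rho e}{1+t},\qquad m(\rho):=\max_{x\in\RR^N}\big[(1+t)u(y)-u(x)\big].
\]
Suppose that $m(\rho)>0$. Then $y\in\Omega_L$ at every maximum point. If some maximum point $x$ lies outside $\Omega_L$, then $b(x)=0$, and \eqref{upper} and \eqref{size} give
\[
 m(\rho)\leq(1+t)b(y)\leq b(x+\rho e)+\Lambda t\abs{y}+tb(y)\leq S\rho+CL^2t.
\]
Otherwise Lemma~\ref{lemmax} provides a maximum point at which $f(u(y))\geq(1+t)f(u(x))$. In that case
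\[
 t/2\leq f(u(y))-f(u(x))\leq\eps\abs{u(y)-u(x)}\leq\eps\,(m(\rho)+CLt).
\]
Thus, for every $\rho>0$, the quotient $m(\rho)/(S\rho)$ is either at most $1+C/L$ or at least $3-C/L$. It is continuous in $\rho$, and it is less than $1$ for large $\rho$, since $m(\rho)\leq CL(1+t)$. So the first alternative always holds. Letting $\rho\to0$ in the sense of distributions, we obtain
\[
 \partial_eu+6\eps S\,(u-x\cdot\nabla u)\leq(1+C/L)S\quad\text{a.e.}
\]
Take $S=\Lambda$ and a countable dense set of directions. Since $u\geq0$ and $6\eps\Lambda\abs{x}\leq C/L$ on $\Omega_L$, we get $\abs{\nabla u}\leq3\Lambda$. The choice $e=(e_i,0)$, $S=1$ then gives the second part of \eqref{gradb}.

\textbf{(iii) Convergence of $u_L$ to $v_\one$.} Fix $\theta\in(\frac12,1)$. For $\xi\in\RR^N$ and $\sigma\in\partial\Phi(\theta\xi)$, Young's inequality and \eqref{subgr} give
\[
 \theta\Phi(\xi)-\Phi(\theta\xi)\geq(1-\theta)\Phi^*(\sigma)\geq(1-\theta)\big(c\,\Phi(\theta\xi)-C\big).
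\]
With $r:=1+c(1-\theta)$ and $d:=C(1-\theta)$, this reads $r\Phi(\theta\xi)\leq\theta\Phi(\xi)+d$. Hence
\[
 r\psi^*_{\theta\one}(y/r)=\sup_\tau\big[\theta y\tau-r\Phi(\theta\one,\theta\tau)\big]\geq\theta\psi_\one^*(y)-d.
\]
Therefore $\underline v:=rv_{\theta\one}(\cdot/r)-d$ satisfies $\underline v\leq\theta v_\one$. It is a solution with load $1/r<1$; let $\underline\sigma$ be its flux. For large $L$ we have $f_L-1/r\geq\delta:=\frac12(1-1/r)$. By \eqref{subgr}, \eqref{vgrowth}, \eqref{size} and \eqref{gradb}, also $\abs{\sigma_L-\underline\sigma}\leq C_1L^{1/p'}$ on $\Omega_L$. Put
\[
 R:=c_0L,\quad k:=\frac{\delta}{2C_1L^{1/p'}},\quad \zeta:=\big(\exp(-k\abs{x})-\exp(-kR)\big)_+,\quad w:=(\underline v-u_L)_+.
\]
As $\underline v\leq0$ on $\partial\Omega_L\cap B_R(0)$, the product $\zeta w$ vanishes on $\partial\Omega_L$. We test both equations with it. Monotonicity gives $(\sigma_L-\underline\sigma)\cdot\nabla w\leq0$, so
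\[
 \delta\int_{\Omega_L}\zeta w\,dx\leq C_1L^{1/p'}\int_{\Omega_L}\abs{\nabla\zeta}w\,dx\leq\frac\delta2\int_{\Omega_L}\big(\zeta+\exp(-kR)\big)w\,dx.
\]
By \eqref{size}, $\int_{\Omega_L}\zeta w\,dx\leq CL^{N+1}\exp(-c\delta L^{1/p})\to0$. Since $\zeta\to1$ locally uniformly, $(\underline v-u_L)_+\to0$ in $L^1_{\loc}(\Omega_\infty)$. Now $\underline v\to v_\one$ locally uniformly as $\theta\to1$, and $0\leq u_L\leq v_\one$ on $\Omega_\infty$. We conclude that $u_L\to v_\one$ in $L^p_{\loc}(\Omega_\infty)$.

\textbf{(iv) Convergence of the gradients.} Let $0\leq\zeta\in C_0^\infty(\Omega_\infty)$. For $i<N$, the function $1+C/L-\partial_iu_L$ is nonnegative by \eqref{gradb} and tends to zero in distributions by (iii). Hence $\partial_iu_L\to1$ in $L^1_{\loc}(\Omega_\infty)$.

Testing the equation with $\zeta^pu_L$ and using \eqref{subgr} and $0\leq u_L\leq v_\one$, we see that $\nabla u_L$ is bounded in $L^p_{\loc}(\Omega_\infty)$. Thus $\sigma_L$ is bounded in $L^{p'}_{\loc}(\Omega_\infty)$, and
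\[
 \int\zeta(\sigma_L-\sigma_\one)\cdot\nabla(u_L-v_\one)=\int(u_L-v_\one)\big[(f_L(u_L)-1)\zeta-(\sigma_L-\sigma_\one)\cdot\nabla\zeta\big]\to0.
\]
By convexity,
\[
 0\leq Z_L:=\Phi(\nabla u_L)-\Phi(\nabla v_\one)-\sigma_\one\cdot\nabla(u_L-v_\one)\leq(\sigma_L-\sigma_\one)\cdot\nabla(u_L-v_\one).
\]
Along a subsequence, $Z_L(x)\to0$ and $\partial_iu_L(x)\to1$ for a.e.\ $x$ and all $i<N$. At such a point $\nabla u_L(x)$ is bounded, by \eqref{W1}. Any accumulation point $\xi$ has the form $(\one,\tau)$ and satisfies $\sigma_\one(x)\in\partial\Phi(\xi)$. Its last component therefore satisfies $-x_N\in\partial\psi_\one(\tau)$.
\end{proof}

\section{Nonexistence of minimizers for nonconvex Lagrangians}\label{secNon}

We can now show that \eqref{A} is necessary.

\begin{thm}\label{thmA}
Assume \eqref{W0}, \eqref{W1}, \eqref{G0}, \eqref{G1} and $G'(0)\neq0$.
\begin{enumerate}
\item[(i)] If \eqref{A} fails, there is a bounded convex domain $\Omega_*$ such that, for all large $\lambda$, $E$ has no minimizer on $\Omega=\lambda^{-1}\Omega_*$. If $G$ is linear, this holds for all $\lambda>0$.
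\item[(ii)] If $G$ is strictly monotone, the following statements are equivalent:
\begin{enumerate}
\item[(a)] \eqref{A} holds;
\item[(b)] $E$ has a minimizer for all $\lambda>0$ and all bounded domains with \eqref{O0};
\item[(c)] $E$ has a minimizer for all $\lambda>0$ and all bounded convex domains.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}
The domain in (i) has to depend on $W$, because every $W$ admits minimizers on certain convex domains. Let $G(\mu)=-\mu$, $\lambda=1$ and $\gamma>\min\Phi^*$. The function $u(x)=N\gamma-N\Phi^*(-x/N)$, used as a barrier in \cite{Ce07}, has flux $-x/N$ and thus minimizes $E^{**}$ on $\{u>0\}$. Since $\Phi^*=W^*$, the gradient of $\Phi^*$ lies outside $\DD$ wherever it exists. So $u$ minimizes $E$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Replacing $u$ by $-u$ if necessary, rescaling $\lambda$ and adding a constant to $G$, we may assume that $G(0)=0$ and $G'(0)=-1$.

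\textbf{(i) Nonexistence.} If \eqref{A} fails, then $\Phi$ is not affine on some ball contained in $\DD$. This ball contains points $\xi_0,\xi_1$ such that $\Phi$ is not affine on the segment between them. Since $N\geq2$, a small perturbation makes them linearly independent. A linear change of the variable $x$ preserves our hypotheses and the convexity of domains, and multiplies $E$ by a constant. So we may assume that $\xi_0=(\one,0)$ and $\xi_1=(\one,1)$. Then the interval
\[
 J:=\big(\max\partial\psi_\one(0),\,\min\partial\psi_\one(1)\big)
\]
is nonempty. If $\partial\psi_\one(\tau)$ meets $J$, then $0<\tau<1$, and so $(\one,\tau)\in\DD$. The open set $\{x\in\Omega_\infty\mid-x_N\in J\}$ is nonempty, and the complement of $\DD$ is closed. By Theorem~\ref{thmconv}, there cannot be a sequence of solutions $u_L$ as described there whose gradients lie outside $\DD$ a.e. We may therefore fix $L$ such that every solution in $\Omega_L$ with zero boundary values and a load satisfying \eqref{fL} has its gradient in $\DD$ on a set of positive measure.

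Let $\gamma:=1-\frac12L^{-3}$, $\Omega_*:=\gamma\Omega_L$ and $r:=\gamma/\lambda$. Suppose that $u$ minimizes $E$ on $\lambda^{-1}\Omega_*=r\Omega_L$. Then $\hat u(x):=u(rx)/r$ minimizes
\[
 \int_{\Omega_L}\big[W(\nabla\hat u)+\lambda G(r\hat u)\big]dx.
\]
For $\lambda\geq1$ we have $\abs{\lambda G(r\mu)}\leq C(\abs{\mu}+\abs{\mu}^q)$ with $C$ independent of $\lambda$. By Proposition~\ref{propknown}, $\hat u$ is bounded independently of $\lambda$, its gradient avoids $\DD$ a.e., and it is a solution with load $f(\hat u)$, where $f(\mu):=-\gamma G'(r\mu)$. As $\lambda\to\infty$, $f$ converges to the constant $\gamma$ in $C^1$ on bounded intervals. Hence \eqref{fL} holds for large $\lambda$, and for all $\lambda$ if $G$ is linear. This contradicts the choice of $L$.

\textbf{(ii) The equivalence.} Under \eqref{A}, Proposition~\ref{propknown}~(ii) shows that every minimizer of $E^{**}$ minimizes $E$. So (a) implies (b), which contains (c). By part (i), (c) implies (a).
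\end{proof}

\section{Phase boundaries in the radially symmetric case}\label{secPhase}

In this section we assume \eqref{W0}--\eqref{W3}, normalize $\phi(0)=0$, and suppose that there are $n\geq1$ gaps $(a_j,b_j)$. Since $\phi'(M)=0$, they can be ordered as
\begin{equation}\label{gaps}
 M<a_1<b_1\leq a_2<\dots\leq a_n<b_n.
\end{equation}
Let $\alpha_j:=\phi'(a_j)=\phi'(b_j)>0$. The \emph{phases} are the disjoint closed intervals $K_0:=[0,a_1]$, $K_j:=[b_j,a_{j+1}]$ for $0<j<n$, and $K_n:=[b_n,\infty)$. On $K_j\cap(M,\infty)$ we have $\phi=\tilde W$ and $\phi'=\tilde W'$.

We fix a locally Lipschitz function $f:[0,\infty)\to[0,\infty)$ which does not vanish identically on any interval. Minimality will not be needed, only the following consequence of it.

\begin{defn}
A locally Lipschitz function $u:\Omega\to[0,\infty)$ is a \emph{pure solution} if $\abs{\nabla u}\in K_0\cup\dots\cup K_n$ a.e.\ and its flux $\sigma:=\nabla\Phi(\nabla u)$ satisfies $-\dv\sigma=f(u)$ in $\Omega$.
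\end{defn}

The gaps can be closed by rescaling each phase. Put $\kappa_0:=1$ and $\kappa_j:=\kappa_{j-1}a_j/b_j$. The intervals $\kappa_jK_j$ cover $[0,\infty)$ and meet only at their endpoints. Hence
\[
 \gamma(\kappa_jt):=\phi'(t)\quad\text{for }t\in K_j
\]
defines a locally Lipschitz function $\gamma$ which vanishes on $[0,M]$. On $(M,\infty)$ it is piecewise $C^1$, with derivative locally bounded away from zero. Choose a smooth function $\kappa$ which equals $\kappa_j$ in a neighborhood of $K_j$ for each $j$. For a pure solution we define
\[
 \eta:=\kappa(\abs{\nabla u})\nabla u,\qquad\text{so that}\qquad \sigma=\gamma(\abs{\eta})\frac{\eta}{\abs{\eta}}.
\]
The next lemma extends an observation of \cite{CD15,CCV21}. Its proof is a commutator estimate in the spirit of \cite{DL89}.

\begin{lem}\label{lemcurl}
For a pure solution, $\sigma\in W^{1,2}_{\loc}(\Omega)$ and $\operatorname{curl}\eta=0$.
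\end{lem}

\begin{proof}
The statement is local, so we may assume that $\nabla u$ is bounded. Write $\delta_hv:=v(\cdot+h)-v$. As $\Phi$ is convex and locally $C^{1,1}$, we have $\abs{\delta_h\sigma}^2\leq C\,\delta_h\sigma\cdot\delta_h\nabla u$. Testing $-\dv\delta_h\sigma=\delta_hf(u)$ with $\zeta^2\delta_hu$, for a cutoff function $\zeta$, gives
\[
 \int\zeta^2\abs{\delta_h\sigma}^2dx\leq C\abs{h}\int\zeta\abs{\delta_h\sigma}\,dx+C\abs{h}^2.
\]
Hence $\sigma\in W^{1,2}_{\loc}$.

Let $\xi_\eps:=\nabla u*\varrho_\eps$ be a standard mollification. Its derivative $D\xi_\eps$ is symmetric, and $\abs{D\xi_\eps}\leq C/\eps$. The curl of $\kappa(\abs{\xi_\eps})\xi_\eps$ vanishes outside $X_\eps:=\{\kappa'(\abs{\xi_\eps})\neq0\}$, and on $X_\eps$ it equals
\[
 \kappa'(\abs{\xi_\eps})\,Q\wedge\xi_\eps,\qquad Q:=D\xi_\eps\,\xi_\eps/\abs{\xi_\eps}.
\]
Fix $x\in X_\eps$. Let $\bar\sigma$ be the mean of $\sigma$ on $B_\eps(x)$, let $\omega_\eps(x)$ be the mean of $\abs{\sigma-\bar\sigma}$ on that ball, and let $\Pi$ be the orthogonal projection onto $\bar\sigma^\perp$. Since $\nabla u\wedge\sigma=0$,
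\[
 \abs{\bar\sigma}\abs{\Pi\nabla u}=\abs{\nabla u\wedge(\bar\sigma-\sigma)}\leq C\abs{\sigma-\bar\sigma}.
\]
Mollifying, we get $\abs{\bar\sigma}\abs{\Pi\xi_\eps}\leq C\omega_\eps$ and $\abs{\bar\sigma}\abs{\Pi Q}\leq C\omega_\eps/\eps$ at $x$. Consequently,
\[
 \abs{\bar\sigma}\abs{Q\wedge\xi_\eps}\leq C\abs{\bar\sigma}\big(\abs{\Pi Q}\abs{\xi_\eps}+\abs{Q}\abs{\Pi\xi_\eps}\big)\leq C\omega_\eps/\eps.
\]
Fix $m_0\in(M,a_1)$. Then $\abs{\sigma}\geq c(\abs{\nabla u}-m_0)$ a.e., and $\abs{\xi_\eps(x)}\geq a_1$. Thus $c(a_1-m_0)\leq\abs{\bar\sigma}+C\omega_\eps$. Multiplying this by $\abs{Q\wedge\xi_\eps}$, which is at most $C/\eps$, we find
\[
 \abs{Q\wedge\xi_\eps}\leq C\omega_\eps/\eps\quad\text{on }X_\eps.
\]
By Poincar\'e's inequality, $\omega_\eps/\eps$ is bounded in $L^2_{\loc}$. Moreover, $\abs{X_\eps}\to0$ locally, because $\xi_\eps\to\nabla u$ a.e.\ and $\kappa'$ vanishes near the phases. So the curl of $\kappa(\abs{\xi_\eps})\xi_\eps$ tends to zero in $L^1_{\loc}$, while this field converges to $\eta$.
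\end{proof}

Let $I$ denote the \emph{phase boundary}, that is, the set of points of $\Omega$ having no neighborhood on which $\abs{\nabla u}$ belongs to a single phase a.e. It is closed in $\Omega$. To describe it, we use an alternative of De Giorgi type which is familiar from degenerate elliptic equations, cf.~\cite{DB83,CF14}. We give the proof because $\gamma$ is not of class $C^1$.

\begin{prop}\label{propreg}
Let $u$ be a pure solution.
\begin{enumerate}
\item[(i)] $\sigma$ is continuous in $\Omega$, and $\eta$ is locally H\"older continuous in $U:=\{\sigma\neq0\}$.
\item[(ii)] Near each point of $U$ we have $\eta=\nabla z$ and $u=\Theta(z)$, where $z\in C^1$, $\nabla z\neq0$, and $\Theta$ is Lipschitz with $\Theta'\geq1$. In particular, the level sets of $u$ are $C^1$ hypersurfaces in $U$, $u$ has no local extremum in $U$, and $u>0$ in $U$.
\item[(iii)] On $I$, $\abs{\sigma}$ takes only the values $\alpha_1,\dots,\alpha_n$. Locally, $I$ is a union of level surfaces of $u$.
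\end{enumerate}
\end{prop}

\begin{proof}
\textbf{(i) Continuity.} We again work on a subdomain where $\nabla u$ is bounded. Fix $k>M$. Let $V:=\chi(\abs{\eta})\eta$, where $\chi$ is a smooth cutoff with values in $[0,1]$ which vanishes near $[0,M]$ and equals $1$ on $[k,\infty)$. This field is a Lipschitz function of $\sigma$, so $V\in W^{1,2}_{\loc}$.

We claim that $DV$ is symmetric a.e.\ on $\{\abs{\eta}>k\}$. At a.e.\ point $x$ of this set, $V$ and $\sigma$ are differentiable in the $L^2$ sense \cite[Chapter 6]{EG92}, and $\abs{\sigma(x)}>\gamma(k)$. Since $\{V\neq\eta\}\subset\{\abs{\sigma}\leq\gamma(k)\}$, Chebyshev's inequality shows that $\abs{\{V\neq\eta\}\cap B_r(x)}=O(r^{N+2})$. Therefore $r^{-1}(\eta(x+ry)-\eta(x))\to DV(x)y$ in $L^1(B_1(0))$ as $r\to0$. The limit is curl--free by Lemma~\ref{lemcurl}, which proves the claim.

By the chain rule and this symmetry, for every unit vector $e$,
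\begin{equation}\label{chain}
 \partial_e\sigma=A\nabla(V\cdot e)\quad\text{a.e.\ on }\{\abs{\eta}>k\}.
\end{equation}
Here $A$ is symmetric with eigenvalues $\gamma'(\abs{\eta})$ and $\gamma(\abs{\eta})/\abs{\eta}$. At the finitely many corners of $\gamma$ either one--sided derivative can be used, since $\nabla\abs{V}=0$ a.e.\ on each level set of $\abs{V}$. Setting $A$ equal to the identity elsewhere, we obtain a bounded, uniformly elliptic matrix. Furthermore,
\begin{equation}\label{diffeq}
 -\dv\partial_e\sigma=\partial_e[f(u)]\in L^\infty.
\end{equation}

Now let $x_0$ be a point at which the essential upper limit $m$ of $\abs{\eta}$ exceeds $M$. By compactness, $\eta\cdot e$ has essential upper limit $m$ at $x_0$ for some unit vector $e$. Choose $M<k<k_1<k_2<m$, and put
\[
 w:=\max\{\eta\cdot e,k\}=\max\{V\cdot e,k\}.
\]
Test \eqref{diffeq} with $\varphi\min\{(w-k)/\delta,1\}$, where $\varphi\geq0$, and let $\delta\to0$. By \eqref{chain}, this gives $-\dv(A\nabla w)\leq C$. Let $m_r$ be the essential supremum of $w$ on $B_r:=B_r(x_0)$. The weak Harnack inequality \cite[Theorem 8.18]{GT01} yields
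\[
 r^{-N}\int_{B_{2r}}(m_{4r}-w)\,dx\leq C(m_{4r}-m_r)+o(1)\to0\quad\text{as }r\to0.
\]
In particular,
\begin{equation}\label{dens}
 r^{-N}\abs{\{w<k_2\}\cap B_r}\to0.
\end{equation}

For $\ell\in[k_1,k_2]$, let $v:=(\ell-w)_+$, and test \eqref{diffeq} with $\zeta^2v$, where $0\leq\zeta\leq1$ is a cutoff function. By \eqref{chain} and an integration by parts,
\[
 \int\zeta^2A\nabla v\cdot\nabla v\,dx=-\int\sigma\cdot\partial_e(v\nabla\zeta^2)\,dx-\int\partial_e[f(u)]\,\zeta^2v\,dx.
\]
As $\sigma$ and $v$ are bounded, it follows that
\[
 \int\abs{\nabla(\zeta v)}^2dx\leq C\big(1+\|\nabla\zeta\|_\infty^2+\|D^2\zeta\|_\infty\big)\abs{\{w<\ell\}\cap\operatorname{supp}\zeta}.
\]
Let $\ell_i:=k_1+2^{-i}(k_2-k_1)$, $r_i:=\frac r2(1+2^{-i})$ and $Y_i:=r^{-N}\abs{\{w<\ell_i\}\cap B_{r_i}}$. Apply the last estimate with $\ell=\ell_i$ and a cutoff between $B_{r_{i+1}}$ and $B_{r_i}$. The Sobolev inequality in $W^{1,1}$ and H\"older's inequality give $Y_{i+1}^{(N-1)/N}\leq C4^iY_i$, with $C$ independent of $i$ and of $r\leq1$. Hence $Y_i\to0$ if $Y_0$ is small enough, and by \eqref{dens} this is so for small $r$.

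Thus $\abs{\eta}\geq k_1>k$ a.e.\ near $x_0$. There, by \eqref{chain} and \eqref{diffeq}, each component of $\eta=V$ solves a uniformly elliptic equation with bounded right--hand side. It is therefore H\"older continuous \cite[Theorem 8.24]{GT01}. At all remaining points, the essential upper limit of $\abs{\sigma}$ is zero. This proves (i).

\textbf{(ii) Level sets.} By Lemma~\ref{lemcurl} and (i), $\eta=\nabla z$ near any point of $U$, with $z\in C^1$ and $\nabla z\neq0$. Choose $C^1$ coordinates ranging over a box, with $z$ as the last coordinate. Since $\nabla u=\nabla z/\kappa(\abs{\nabla u})$, the derivatives of $u$ in the other coordinates vanish a.e. Hence $u=\Theta(z)$, and
\begin{equation}\label{theta}
 \kappa(\abs{\nabla u})=1/\Theta'(z)\quad\text{a.e.}
\end{equation}
As $u\geq0$ has no local minimum in $U$, it is positive there.

\textbf{(iii) The phase boundary.} If $x\in I$, there are $i<j$ such that both $K_i$ and $K_j$ occur on sets of positive measure in every neighborhood of $x$. On the first set $\abs{\sigma}\leq\alpha_{i+1}\leq\alpha_j$, and on the second $\abs{\sigma}\geq\alpha_j$. By continuity $\abs{\sigma(x)}=\alpha_j$, so $x\in U$. The $\kappa_j$ are distinct, so by \eqref{theta} the phase depends only on $z$ in a box around $x$. Hence $I$ is a union of sets $\{z=\text{const}\}$ in that box.
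\end{proof}

To determine the shape of $I$, we use Brock's continuous Steiner symmetrization $D\mapsto D^s$, $s\geq0$, in a given direction. It has the following properties; see \cite{Br00} and the summary in \cite[Section 2]{Br16}.
\begin{enumerate}
\item[(S1)] It acts on each line in that direction separately, and preserves one--dimensional measure and inclusions. An interval with midpoint $c$ is translated so that its midpoint becomes $c\exp(-s)$.
\item[(S2)] For bounded $v\geq0$ with compact support, $v^s$ is defined by $\{v^s>\tau\}=\{v>\tau\}^s$. The map $v\mapsto v^s$ commutes with truncations and is nonexpansive in $L^1$.
\item[(S3)] If such a $v$ is Lipschitz, then so is $v^s$, and $\|v^s-v\|_\infty\leq Cs$. Moreover, $\int F(\abs{\nabla v^s})\leq\int F(\abs{\nabla v})$ for all convex $F\geq0$ with $F(0)=0$.
\end{enumerate}
Applying (S2) and (S3) with $F(t)=t$ to mollified characteristic functions shows that $P(D^s)\leq P(D)$ for bounded sets of finite perimeter. The next lemma is an analogue for sets of the symmetry criteria in \cite[Section 6]{Br00}.

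\begin{lem}\label{lemball}
Let $D$ be a bounded domain whose boundary is a connected $C^1$ hypersurface. If $\liminf_{s\to0}s^{-1}(P(D)-P(D^s))=0$ for a dense set of directions, then $D$ is a ball.
\end{lem}

\begin{proof}
Take one of these directions as the last coordinate axis. By Sard's theorem, almost every vertical line which meets $\partial D$ does so only transversally. Over a neighborhood of the closure of a small ball $O\subset\RR^{N-1}$ around the foot of such a line, $D$ is a finite union of separated layers $\{g_i^-(x')<x_N<g_i^+(x')\}$ with $g_i^\pm\in C^1$. For small $s$, by (S1), $D^s$ is obtained there by subtracting $\frac12(1-\exp(-s))(g_i^++g_i^-)$ from both $g_i^\pm$.

Removing the cylinder $O\times\RR$ commutes with the symmetrization and creates a lateral area which does not depend on $s$. Since the perimeter of $D\setminus(O\times\RR)$ does not increase,
\[
 P(D)-P(D^s)\geq P(D;O\times\RR)-P(D^s;O\times\RR).
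\]
Put $H(y):=(1+\abs{y}^2)^{1/2}$, $p_i:=\nabla g_i^+$ and $q_i:=-\nabla g_i^-$. The derivative of the right--hand side at $s=0$ is
\[
 \frac12\sum_i\int_O\big(\nabla H(p_i)-\nabla H(q_i)\big)\cdot(p_i-q_i)\,dx'.
\]
By strict convexity of $H$, our hypothesis forces $p_i=q_i$. In terms of the outer normal $\nu$, this means that
\begin{equation}\label{mirror}
 \nu(y)=\nu(x)-2(\nu(x)\cdot e)e,\qquad e:=\frac{y-x}{\abs{y-x}},
\end{equation}
for the endpoints $x,y$ of each segment in which the line meets $D$. By density and the implicit function theorem, \eqref{mirror} holds for every open segment in $D$ with both endpoints on $\partial D$ which is transversal at these endpoints.

Let $B\subset D$ be a ball of maximal radius. The contact set $\partial B\cap\partial D$ has at least two points. Let $y_0$ be any one of them and $x$ another. The segment from $x$ to $y_0$ is of the type just described, and so is the segment from $x$ to any $y\in\partial D$ near $y_0$. By \eqref{mirror}, the gradient of
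\[
 y\mapsto\nu(x)\cdot(y-x)/\abs{y-x}^2
\]
is normal to $\partial D$ at these points. So this function is constant on $\partial D$ near $y_0$. Its level set through $y_0$ is $\partial B\setminus\{x\}$. Hence the contact set is open and closed in $\partial D$, and $D=B$.
\end{proof}

\begin{prop}\label{propsphere}
Assume \eqref{O1}. Let $u$ be a pure solution, and let $\Gamma\subset U$ be a compact connected $C^1$ hypersurface on which $u$ and $\abs{\sigma}$ are constant. Then $\Gamma$ is a sphere which bounds a ball compactly contained in $\Omega$, and $\sigma$ points in the direction of its inner normal.
\end{prop}

\begin{proof}
\textbf{(i) The neighboring level surfaces.} Let $u=t$ on $\Gamma$. Follow the flow of a smooth vector field having positive scalar product with $\eta$ near $\Gamma$. By Proposition~\ref{propreg}~(ii), we obtain a tubular neighborhood $\cN\Subset U$ and a number $\delta>0$ such that
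\[
 \Gamma_\tau:=\cN\cap\{u=\tau\},\qquad\abs{\tau-t}\leq\delta,
\]
are compact connected $C^1$ hypersurfaces foliating a neighborhood of $\Gamma=\Gamma_t$. Moreover, $\abs{\cN\cap\{\abs{u-t}\leq r\}}=O(r)$, and $\abs{\nabla u}\geq\abs{\eta}\geq m_0$ in $\cN$ for some $m_0>M$.

Let $D_\tau$ be the bounded domain enclosed by $\Gamma_\tau$. By \eqref{O1}, $\overline D_\tau\subset\Omega$. Testing the equation in $D_\tau$ with $(\tau-u)_+$ gives
\[
 0\leq\int_{D_\tau}f(u)(\tau-u)_+\,dx=-\int_{D_\tau\cap\{u<\tau\}}\sigma\cdot\nabla u\,dx\leq0.
\]
If $u<\tau$ somewhere in $D_\tau$, then $f$ vanishes on an interval, which is excluded. So $u\geq\tau$ in $D_\tau$. It follows that $\sigma$ points inwards on $\Gamma_\tau$, and that $D_\tau=D_{t-\delta}\cap\{u>\tau\}$ for $t-\delta\leq\tau<t+\delta$.

\textbf{(ii) The energy is stationary under symmetrization.} Fix a direction. Let $\hat u:=u-t+\delta$ in $D_{t-\delta}$ and $\hat u:=0$ elsewhere. Put $v:=(\hat u-\delta)_+$ and $D:=D_t=\{v>0\}$. Then $v^s=(\hat u^s-\delta)_+$ and $D^s=\{v^s>0\}$. By (S3), for small $s$,
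\begin{equation}\label{symdiff}
 D^s\triangle D\subset\cN\cap\{\abs{u-t}\leq Cs\}.
\end{equation}
Young's inequality gives $\phi(\abs{\nabla v^s})\geq\sigma\cdot\nabla v^s-\phi^*(\abs{\sigma})$ on $D^s$, with equality for $s=0$. Write $J(v):=\int\phi(\abs{\nabla v})\,dx$. By the equation for $\sigma$,
\[
 J(v^s)-J(v)\geq\int f(u)(v^s-v)\,dx-\int_{D^s}\phi^*(\abs{\sigma})\,dx+\int_D\phi^*(\abs{\sigma})\,dx.
\]
The last two terms add up to $o(s)$. Indeed, $\abs{D^s}=\abs{D}$, the set in \eqref{symdiff} has measure $O(s)$ and shrinks to $\Gamma$, and $\phi^*(\abs{\sigma})$ is continuous and constant on $\Gamma$.

For the first term, let $F(\mu):=\int_0^\mu f(t+r)\,dr$. Equimeasurability and (S3) yield
\[
 0=\int\big[F(v^s)-F(v)\big]dx=\int f(t+v)(v^s-v)\,dx+O(s^2).
\]
By \eqref{symdiff}, $\abs{f(u)-f(t+v)}\leq Cs$ on $D\cup D^s$. So the first term is $O(s^2)$, and
\begin{equation}\label{stat}
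 J(v)-J(v^s)\leq o(s).
\end{equation}

\textbf{(iii) The perimeters are stationary.} Let $v_1:=\min\{v,\delta\}$, $v_2:=(v-\delta)_+$ and $c_1:=\phi(m_0)/m_0>0$. The function $\phi_1(m):=(\phi(m)-c_1m)_+$ is convex, and $\phi(m)\leq c_1m+\phi_1(m)$, with equality for $m=0$ and for $m\geq m_0$. By (i), equality holds a.e.\ for $m=\abs{\nabla v_1}$. We have $J(v^s)=J(v_1^s)+J(v_2^s)$. Applying (S3) to $v_1$ with $\phi_1$ and to $v_2$ with $\phi$, we obtain
\[
 J(v)-J(v^s)\geq c_1\int\big(\abs{\nabla v_1}-\abs{\nabla v_1^s}\big)dx=c_1\int_t^{t+\delta}\big(P(D_\tau)-P(D_\tau^s)\big)d\tau.
\]
The last integrand is nonnegative. By \eqref{stat} and Fatou's lemma, applied for a countable dense set of directions, $D_\tau$ satisfies the hypothesis of Lemma~\ref{lemball} for a.e.\ $\tau\in(t,t+\delta)$. Thus $\Gamma$ is a Hausdorff limit of spheres, and so it is a sphere.
\end{proof}

It remains to pass from one spherical interface to $\partial\Omega$. We use the unique continuation theorem \cite[Section 17.2]{Ho85} in the following form. Let $(A_{ij})$ be a symmetric, positive definite and locally Lipschitz matrix field on a connected open set. If $d\in C^2$ satisfies $\abs{\sum A_{ij}\partial_{ij}d}\leq C(\abs{d}+\abs{\nabla d})$ locally and vanishes on a nonempty open subset, then $d=0$.

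\begin{thm}\label{thmrigid}
Let $\Omega$ be a bounded domain satisfying \eqref{O1}, and let $u\in C(\overline\Omega)$ be a pure solution which vanishes on $\partial\Omega$. If $\abs{\nabla u}>a_1$ on a set of positive measure, then $\Omega$ is a ball.
\end{thm}

\begin{proof}
Call a ball $B$ \emph{admissible} if $\partial B\subset U$ and both $u$ and $\abs{\sigma}$ are constant on $\partial B$. By Proposition~\ref{propsphere} and the divergence theorem, $\overline B\subset\Omega$ and
\begin{equation}\label{fluxid}
 \abs{\sigma}=\frac1{P(B)}\int_Bf(u)\,dx\quad\text{on }\partial B.
\end{equation}

\textbf{(i) An admissible ball exists.} Suppose that $I$ is empty. As $\Omega$ is connected, $\abs{\nabla u}$ then lies in a single phase $K_j$, and $j\geq1$ by assumption. So $\abs{\sigma}\geq\alpha_1$ and $U=\Omega$. This is impossible because $u$ has an interior maximum.

Hence there is a point $x\in I$, and $t:=u(x)>0$. The set $I\cap\{u=t\}$ is compact, and it is a $C^1$ hypersurface by Proposition~\ref{propreg}. On each of its components, $\abs{\sigma}$ is continuous with finitely many values, hence constant. By Proposition~\ref{propsphere}, each component bounds an admissible ball.

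\textbf{(ii) Every admissible ball lies in a strictly larger one.} Let $B=B_\rho(0)$ be admissible, with $u=t$ on $\partial B$. Consider the surrounding surfaces $\Gamma_\tau$, $t-\delta<\tau<t$, from the proof of Proposition~\ref{propsphere}. If one of them meets $I$, it is contained in $I$ by Proposition~\ref{propreg}~(iii) and connectedness. It then bounds an admissible ball, as in (i).

Otherwise $\abs{\nabla u}$ lies in a single phase $K_j$ on an annulus $\rho<\abs{x}<\rho+\eps$. There, $\nabla u=\eta/\kappa_j$ is H\"older continuous up to $\partial B$, where it equals $-mx/\rho$ for a constant $m\in K_j$, $m>M$. Moreover, $\sigma=\nabla W(\nabla u)$ on the annulus. By \eqref{W3}, $W$ is of class $C^3$ with positive definite Hessian near $\{\abs{\xi}=m\}$. After decreasing $\eps$, the initial value problem
\[
 -\big(r^{N-1}\tilde W'(u_0')\big)'=r^{N-1}f(u_0),\qquad u_0(\rho)=t,\quad u_0'(\rho)=-m
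\]
has a $C^2$ solution for $\abs{r-\rho}<\eps$, which we regard as a radial function. Let $u_1:=u_0$ for $\rho-\eps<\abs{x}\leq\rho$ and $u_1:=u$ for $\rho<\abs{x}<\rho+\eps$. Then $\nabla u_1$ is locally H\"older continuous, and $-\dv\nabla W(\nabla u_1)=f(u_1)$ holds weakly across $\partial B$. For small $\eps$ this equation is uniformly elliptic, so $u_1\in C^2$ by difference quotients and Schauder theory. Subtracting the equations for $u_1$ and $u_0$ in nondivergence form, we see that $d:=u_1-u_0$ locally satisfies
\[
 \Big|\sum_{i,l}\partial_{il}W(\nabla u_0)\,\partial_{il}d\Big|\leq C(\abs{d}+\abs{\nabla d}).
\]
The coefficients are locally Lipschitz, and $d=0$ for $\abs{x}<\rho$. By unique continuation $u=u_0$ on the outer annulus. Hence $B_{\rho+\eps/2}(0)$ is admissible.

\textbf{(iii) Conclusion.} Fix an admissible ball $B^0$. Choose admissible balls $B^k\supset B^0$ whose radii tend to the supremum of the radii of all such balls. A subsequence converges to a ball $B^*$ with $B^0\subset B^*\subset\Omega$, and $u$ is constant on $\partial B^*$. By \eqref{fluxid}, the values of $\abs{\sigma}$ on $\partial B^k$ converge to a positive limit.

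Suppose that $\partial B^*$ contains a point of $\Omega$. By continuity of $\sigma$, this point lies in $U$, so $u>0$ on $\partial B^*$. Hence $\partial B^*\subset\Omega$, and $B^*$ is admissible. By (ii), this contradicts the maximality of its radius. Therefore $\partial B^*\subset\partial\Omega$, and $\Omega=B^*$ because $\Omega$ is connected.
\end{proof}

\section{Existence of minimizers and symmetry of the domain}\label{secBall}

Theorem~\ref{thmrigid} settles the existence problem for nondegenerate radially symmetric densities which violate \eqref{A}. Let $d_\Omega$ denote the distance to $\partial\Omega$, and recall $a_1$ from \eqref{gaps}.

\begin{thm}\label{thmB}
Assume \eqref{W0}--\eqref{W3}, \eqref{G0}--\eqref{G2}, \eqref{O0} and \eqref{O1}, and suppose that \eqref{A} fails.
\begin{enumerate}
\item[(i)] If $E$ has a minimizer $u$ with $\abs{\nabla u}>a_1$ on a set of positive measure, then $\Omega$ is a ball.
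\item[(ii)] $E$ has a minimizer if and only if $\Omega$ is a ball or $E^{**}$ has a minimizer with $\abs{\nabla u}\leq a_1$ a.e.
\item[(iii)] If
\[
 \lambda>\frac{\abs{\Omega}\,\big(\tilde W(2a_1)-\min\tilde W\big)}{\int_\Omega\left[G(a_1d_\Omega)-G(2a_1d_\Omega)\right]dx},
\]
then $E$ has a minimizer if and only if $\Omega$ is a ball.
\end{enumerate}
\end{thm}

\begin{rem}
Since Theorem~\ref{thmrigid} does not use minimality, (i) also holds for nonnegative critical points of $E^{**}$ which are continuous up to the boundary, locally Lipschitz, and have their gradient outside $\DD$. Eigenvalue problems with $f(\mu)=\lambda\mu$ are covered by that theorem as well.
\end{rem}

\begin{rem}
Without \eqref{O1}, assertion (i) is false even if annuli are admitted along with balls. Kamburov and Sciaraffia \cite[Theorem 1.1]{KS21} construct a domain $V$ with two analytic boundary components $\Gamma_0,\Gamma_1$, which is not an annulus, and a solution of $-\Delta z=1$ in $V$ with the following properties: $z$ equals a constant $t_i\geq0$ on $\Gamma_i$, and its inner normal derivative equals one constant $a>0$ on all of $\partial V$.

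Continue $z$ analytically across $\partial V$. The function $\abs{\nabla z}^2$ is strictly subharmonic. By Hopf's lemma, $\abs{\nabla z}<a$ in $V$ and $\abs{\nabla z}>a$ in thin outer collars of $\Gamma_0$ and $\Gamma_1$. Put $u:=1+z$ in $\overline V$ and $u:=1+t_i+(z-t_i)/\delta$ in the collar of $\Gamma_i$. For small $\delta>0$, $u$ reaches zero inside both collars, and $\Omega:=\{u>0\}$ is a smooth domain. The density
\[
 W(\xi)=\tfrac12\min\big\{\abs{\xi}^2,\ \delta\abs{\xi}^2+a^2(\delta^{-1}-1)\big\}
\]
has the single gap $(a,a/\delta)$. The gradient of $u$ avoids this gap, and the flux is $\nabla z$. So $u$ minimizes $E$ for $G(\mu)=-\mu$ and $\lambda=1$, and it uses both phases. If $\Omega$ were an annulus, uniqueness of the flux would make $z$ radial, and $V$ would be an annulus.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By \eqref{W2} and \eqref{G2}, passing from $u$ to $\abs{u}$ increases neither $E$ nor $E^{**}$, and it leaves $\abs{\nabla u}$ unchanged. So it suffices to consider nonnegative minimizers.

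\textbf{(i) Rigidity.} By Proposition~\ref{propknown}, a nonnegative minimizer of $E$ is continuous on $\overline\Omega$, vanishes on $\partial\Omega$, and is a pure solution for $f=-\lambda G'$. By \eqref{G0} and \eqref{G2}, this $f$ has the properties required in Section~\ref{secPhase}. Theorem~\ref{thmrigid} applies.

\textbf{(ii) The existence criterion.} Necessity follows from (i) and Proposition~\ref{propknown}. If $\Omega$ is a ball, then $E$ has a minimizer by \cite[Theorem 4.2]{Kr08}, which asserts existence on balls under \eqref{W0}--\eqref{W2} and \eqref{G0}--\eqref{G2}. Suppose instead that $u\geq0$ minimizes $E^{**}$ and that $\abs{\nabla u}\leq a_1$ a.e. Since $\Phi$ is constant on $\{\abs{\xi}<M\}$, Proposition~\ref{propknown}~(ii) gives $\abs{\nabla u}\geq M$ a.e. As $\tilde W=\phi$ on $[M,a_1]$, the function $u$ minimizes $E$.

\textbf{(iii) Large loads.} Suppose that $\Omega$ is not a ball and that $u\geq0$ minimizes $E$. By (i), $u\leq a_1d_\Omega$. Comparison with $2a_1d_\Omega\in W_0^{1,p}(\Omega)$ yields
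\[
 \abs{\Omega}\min\tilde W+\lambda\int_\Omega G(a_1d_\Omega)\,dx\leq E(u)\leq\abs{\Omega}\,\tilde W(2a_1)+\lambda\int_\Omega G(2a_1d_\Omega)\,dx,
\]
which contradicts the assumption on $\lambda$. For balls, existence was noted in (ii).
\end{proof}

\end{document}
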